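\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\vk{\varkappa}
\def\E{\mathrm{e}}
\def\I{\mathrm{i}}
\def\Od{\mathcal{O}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large Point spectrum and critical lengths\\ of two nonsymmetric waveguides joined by a window}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider two parallel Dirichlet strips of arbitrary widths joined by a window of length $2l$. All eigenvalues, isolated or embedded, are shown to be simple and are characterized by explicit equations valid for every length and every energy. We locate the critical lengths and express the rate at which a new eigenvalue leaves the threshold by a ratio of Fredholm determinants. We also find the threshold law for nearly equal widths, and asymptotics for long windows that are uniform in the number of the eigenvalue and in the widths. Embedded eigenvalues occur for an infinite discrete set of lengths, and their total number for $l\leqslant T$ is $cT^2+\Od(T^{5/3+\e})$ with an explicit $c>0$.
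\end{abstract}

\section*{Introduction}

Two Dirichlet strips communicating through an opening in their common wall form a basic model of a quantum waveguide. Exner, \v Seba, Tater and Van\v ek \cite{ESTV} proved that it always has a bound state, and that further eigenvalues enter the discrete spectrum at certain critical lengths of the window. Narrow windows were studied in \cite{EV}, \cite{P}, \cite{G}, \cite{HW}. The eigenvalues emerging at the positive critical lengths were described in \cite{BEG} for equal widths and by Borisov \cite{B} for arbitrary ones. In \cite{B} the critical lengths and the leading coefficients are characterized through a bounded solution at the threshold, which is itself unknown. The asymptotics there are not uniform in the widths or in the number of the eigenvalue, and only isolated eigenvalues are considered. For equal widths, Nazarov \cite{N2} later obtained further asymptotic formulas for the eigenvalues and for large critical lengths.

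The work closest to ours in method is that of Linton and Ratcliffe \cite{LR}. By mode matching and residue calculus they derived one condition for a bound state below the first cut-off and two conditions between the first two cut-offs, and they computed solutions. Evans \cite{E} had used this technique to prove the existence of modes trapped by a sufficiently long plate. Embedded eigenvalues at special values of a length are known rigorously in other geometries, such as two narrow windows \cite{N1} or a waveguide with a long branch \cite{CP}.

Here we extend the simplicity, parity and two-sided estimates of \cite{B} to the whole point spectrum, and we replace the implicit threshold quantities of \cite{B} by explicit ones. We then obtain uniform asymptotics and count the embedded eigenvalues.

Several tools are borrowed. The reduction to the window uses the Dirichlet-to-Neumann operator, as in \cite{HW}. The ansatz (\ref{h}) is that of the modified residue calculus \cite{ML}, and our equations with $N=1,2$ are conditions of the type found in \cite{LR}. Lemma~\ref{lmD} follows the usual way of deriving differential equations and determinant formulas from a Marchenko equation, cf.\ \cite{Dy}. The division argument in Section~3 is familiar from orthogonal polynomials, and the lattice point argument in Section~6 goes back to Jarn\'\i k \cite{J}.

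\section{The problem and the main results}

Let $0<d\leqslant\pi$ and $l>0$. By $H_l$ we denote the Dirichlet Laplacian in
\[
\Pi:=\{x:-d<x_2<\pi\}\setminus\{x:|x_1|\geqslant l,\ x_2=0\}.
\]
We put $\vk:=\pi/(\pi+d)$, $\nu:=\pi/d$, $k_*:=\sqrt{1-\vk^2}$. The following facts were proved in \cite{ESTV} and \cite[Theorems 1.1, 1.2]{B}.

\begin{lemma}\label{lm0}
The essential spectrum of $H_l$ is $[1,+\infty)$. There are critical values $0=l_1<l_2<\ldots$ such that for $l_n<l\leqslant l_{n+1}$ the discrete spectrum consists of $n$ simple eigenvalues $\lambda_1(l)<\ldots<\lambda_n(l)$, and
\begin{equation}\label{old}
\vk^2+\frac{\pi^2(m-1)^2}{4l^2}<\lambda_m(l)<\vk^2+\frac{\pi^2m^2}{4l^2}.
\end{equation}
For fixed $m$ and $l\to+\infty$ the upper bound differs from $\lambda_m(l)$ by $\Od(l^{-3})$. For $n\geqslant2$ there is $\mu_n>0$ such that $\lambda_n(l)=1-\mu_n^2(l-l_n)^2+\Od((l-l_n)^3)$ as $l\to l_n+0$.
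\end{lemma}

Let $\alpha_j$ and $\beta_j$ be the increasing enumerations of the sets $\vk\mathbb N\setminus\mathbb N$ and $\mathbb N\cup\nu\mathbb N$. As we shall see, they interlace:
\[
\vk=\alpha_1<\beta_1=1<\alpha_2<\beta_2<\ldots,\qquad j/2\leqslant\alpha_j<\beta_j\leqslant j.
\]
We call $Z_N:=(\alpha_N^2,\beta_N^2)$ the $N$th \emph{zone}. For $\lambda\in\overline{Z_N}$ we set
\[
k_j:=\sqrt{\lambda-\alpha_j^2}\quad(j\leqslant N),\qquad
p_j:=\sqrt{\beta_{N+j-1}^2-\lambda},\quad q_j:=\sqrt{\alpha_{N+j}^2-\lambda}\quad(j\geqslant1),
\]
so that $0\leqslant p_1<q_1<p_2<\ldots$ We introduce positive numbers $w_j$, a vector $v$ and a matrix $K$:
\begin{equation}\label{w}
\begin{gathered}
w_j:=2q_j\frac{q_j-p_j}{q_j+p_j}\prod_{i\ne j}\frac{(q_i+q_j)(p_i-q_j)}{(q_i-q_j)(p_i+q_j)},\\
v_j:=\sqrt{w_j}\,\E^{-q_jl},\qquad K_{ij}:=\frac{v_iv_j}{q_i+q_j}.
\end{gathered}
\end{equation}
It will be shown that $K$ is a nonnegative trace class operator in $\ell_2$ with $\|K\|\leqslant\E^{-2q_1l}$, and that
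\begin{equation}\label{D}
1<D(\lambda,l):=\frac{\det(I+K)}{\det(I-K)}\leqslant\prod_{j=1}^\infty\coth q_jl.
\end{equation}
In particular, $(I\pm K)^{-1}$ is given by a convergent Neumann series for every $l>0$. For $\sigma=\pm1$ and $\xi>0$ we define
\begin{gather}
h_\sigma(s):=1+\sum_{j=1}^\infty\frac{c_j^\sigma}{q_j-s},\qquad c_j^\sigma:=\sigma v_j\big((I-\sigma K)^{-1}v\big)_j,\label{h}\\
\theta(\xi):=\sum_{j=1}^\infty\Big(\arctan\frac\xi{p_j}-\arctan\frac\xi{q_j}\Big),\nonumber\\
\Phi_\sigma(\xi,\lambda,l):=\xi l+\theta(\xi)+\arg h_\sigma(\I\xi).\nonumber
\end{gather}
Here $\arg$ is the principal value and $\arctan(\xi/0)=\pi/2$.

\begin{theorem}\label{th1}
For all $d$ and $l$, every eigenvalue of $H_l$, isolated or embedded, is simple and lies in one of the zones. A number $\lambda\in Z_N$ is an eigenvalue if and only if there are integers $m_1>\ldots>m_N\geqslant1$ of the same parity such that
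\begin{equation}\label{main}
\Phi_\sigma(k_j,\lambda,l)=\frac{\pi m_j}2,\quad j=1,\ldots,N,\qquad\sigma=(-1)^{m_1-1}.
\end{equation}
In this case the eigenfunction satisfies $\psi(-x_1,x_2)=\sigma\psi(x_1,x_2)$, and
\begin{equation}\label{two}
\alpha_j^2+\frac{\pi^2(m_j-1)^2}{4l^2}<\lambda<\alpha_j^2+\frac{\pi^2m_j^2}{4l^2},\qquad j=1,\ldots,N.
\end{equation}
For $N=1$ the solution with $m_1=m$ is $\lambda_m(l)$.
\end{theorem}

In the first zone we write $k:=k_1$. At $\lambda=\vk^2+k^2$ the value $\theta(k)$ equals
\[
\Theta(k):=\sum_{j=1}^\infty\bigg(\arcsin\frac k{\sqrt{\beta_j^2-\vk^2}}-\arcsin\frac k{\sqrt{\alpha_{j+1}^2-\vk^2}}\bigg),\qquad0\leqslant k\leqslant k_*.
\]

\begin{theorem}\label{th2}
Let $n\geqslant2$, $\sigma=(-1)^{n-1}$, and let $D_n:=D(1,l_n)$.
\begin{enumerate}
\item The critical value $l_n$ is the only root of $\Phi_\sigma(k_*,1,l)=\pi n/2$, and
\begin{equation}\label{ln}
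l_n=\frac1{k_*}\Big(\frac{\pi n}2-\Theta(k_*)+(-1)^n\rho_n\Big),\qquad0<\rho_n\leqslant\arcsin\frac{D_n-1}{D_n+1}.
\end{equation}
\item The function $\sqrt{1-\lambda_n(l)}$ extends analytically through $l_n$, and
\begin{equation}\label{mu}
\mu_n=(1-\vk^2)\,D_n^{\,2(-1)^n}.
\end{equation}
Moreover, $\mu_3<\mu_5<\ldots<1-\vk^2<\ldots<\mu_4<\mu_2$.
\item Let $l_n^0$, $\mu_n^0$ be the values of $l_n$, $\mu_n$ for $d=\pi$. Put $\mathfrak m(x,y):=(x+y)/2$ for even $n$ and $\mathfrak m(x,y):=2xy/(x+y)$ for odd $n$. If $d\to\pi-0$ and $l-l_n\to+0$, at arbitrary relative rates, then
\begin{equation}\label{cross}
\mathfrak m\big(\sqrt{1-\lambda_n},\sqrt{\nu^2-\lambda_n}\big)-\mathfrak m\big(0,\sqrt{\nu^2-1}\big)=(\mu_n^0+o(1))(l-l_n).
\end{equation}
In this limit $l_n\to l_n^0$, while $\mu_n\to2\mu_n^0$ for even $n$ and $\mu_n\to\mu_n^0/2$ for odd $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
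Let $l>l_m$, $\sigma=(-1)^{m-1}$, and let $k$, $q_1$, $K$, $D$ be taken at $\lambda=\lambda_m(l)$.
\begin{enumerate}
\item For all $d$, $m$ and $l$,
\[
0<(-1)^m\Big(kl+\Theta(k)-\frac{\pi m}2\Big)\leqslant\arcsin\frac{D-1}{D+1}.
\]
\item Put $\delta_r:=\sum_j\big((\beta_j^2-\vk^2)^{-r/2}-(\alpha_{j+1}^2-\vk^2)^{-r/2}\big)>0$. For fixed $d$ and $l\to+\infty$, uniformly in $m$,
\begin{equation}\label{long}
\lambda_m(l)=\vk^2+\frac{\pi^2m^2}{4(l+\delta_1)^2}-\frac{\delta_3\pi^4m^4}{48(l+\delta_1)^5}+\Od\Big(\frac{m^6}{l^7}\Big).
\end{equation}
\item Put $\widetilde q:=q_1(1+\sigma K_{11})/(1-\sigma K_{11})$. As $l\to+\infty$, uniformly in $m$ and in $d\in(0,\pi]$,
\begin{equation}\label{unif}
kl+\Theta(k)+\arctan\frac k{q_1}-\arctan\frac k{\widetilde q}=\frac{\pi m}2+\Od(\E^{-\sqrt5\,l}).
\end{equation}
\end{enumerate}
\end{theorem}

Finally, let $\mathcal E$ be the set of pairs $(l,\lambda)$ such that $\lambda\geqslant1$ is an eigenvalue of $H_l$, and let
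\[
\omega:=\alpha_2^2-\alpha_1^2,\qquad\eta:=\sqrt{(\beta_2^2-\alpha_2^2)/(\beta_2^2-\alpha_1^2)}.
\]

\begin{theorem}\label{th4}
In Items 1--3 the width $d\in(0,\pi]$ and the number $\e>0$ are arbitrary and fixed.
\begin{enumerate}
\item For integers $m_1>m_2\geqslant1$ of the same parity, system (\ref{main}) with $N=2$ has at most one solution $(l,\lambda)$. It has one if $m_2<\eta(m_1-1)$, and none if $m_2\geqslant\eta m_1+1$. The eigenvalues so obtained are dense in $Z_2$.
\item If $(l,\lambda)\in\mathcal E$, then $l>\pi/(2\sqrt\omega)$ and $\lambda\leqslant C(d,\e)\,l^\e$.
\item As $T\to+\infty$,
\[
\mathrm{card}\{(l,\lambda)\in\mathcal E:l\leqslant T\}=\frac{\omega\artanh\eta}{\pi^2}\,T^2+\Od(T^{5/3+\e}),
\]
and all zones with $N\geqslant3$ together contribute only to the remainder.
\item For a dense set of widths $d$, the set $\mathcal E$ contains a pair with $\lambda\in Z_3$.
\end{enumerate}
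\end{theorem}

We add a few comments. Estimates (\ref{two}) extend (\ref{old}) to all energies. By (\ref{D}), for fixed $d$ both $\rho_n$ and $\mu_n-(1-\vk^2)$ are exponentially small in $n$. Thus (\ref{ln}) determines the number of isolated eigenvalues outside exponentially short intervals of $l$, whereas the bracketing of \cite{ESTV} determines it to within one. The discontinuity of $\mu_n$ at $d=\pi$ was pointed out in \cite{B}. Formula (\ref{cross}) describes the transition and shows that the direction of the jump depends on the parity of $n$.

One question remains open. For fixed $d$ and $N\geqslant3$, system (\ref{main}) has more equations than unknowns. Theorem~\ref{th4} shows that its solutions are rare and that some exist. We do not determine for which $d$ they exist, nor whether $N\geqslant4$ ever occurs.

Section~2 contains the analysis of the functions $\Phi_\sigma$. The four theorems are proved in Sections~3--6, one in each.

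\section{Properties of the phase functions}

We start from the function
\[
M(z):=\sqrt z\,(\cot\pi\sqrt z+\cot d\sqrt z)=\frac{\sqrt z\,\sin(\pi+d)\sqrt z}{\sin\pi\sqrt z\,\sin d\sqrt z}=M(0)\prod_{j=1}^\infty\frac{1-z/\alpha_j^2}{1-z/\beta_j^2}.
\]
The product follows from that for the sine, since whenever two of the three sines vanish, so does the third. On the real line $M$ decreases between its poles, and $M(0)>0$. Hence the $\alpha_j$ and $\beta_j$ interlace as stated.

Let $\lambda\in Z_N$. We put
\begin{gather*}
P(s):=\prod_{j=1}^\infty\frac{1+s/q_j}{1+s/p_j},\qquad S(s):=\frac{P(s)}{P(-s)},\qquad a:=\sum_{j=1}^\infty\Big(\frac1{p_j}-\frac1{q_j}\Big),\\
A(s):=\prod_{j\leqslant N}(s^2+k_j^2),\qquad B(s):=\prod_{j<N}(s^2+\lambda-\beta_j^2).
\end{gather*}
The infinite products and series converge by interlacing. With a real constant $c\ne0$,
\begin{equation}\label{fact}
M(\lambda+s^2)=c\,\frac{A(s)}{B(s)}P(s)P(-s).
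\end{equation}
The poles of $S$ in the right half-plane are the $q_j$, with residues $w_j$. Also $\arg P(\I\xi)=-\theta(\xi)$, and $|\theta'|\leqslant\theta'(0)=a$.

\begin{lemma}\label{lmP}
There are circles $C_n=\{|s|=r_n\}$, $r_n\to\infty$, whose distance from the points $q_j$ is bounded away from zero, such that $|P(s)|\asymp(1+|s|)^{-1/2}$ for $\RE s\geqslant0$ and for $s\in\bigcup C_n$.
\end{lemma}
\begin{proof}
Since $M(\lambda-\xi^2)\sim2|\xi|$, the estimate on the imaginary axis follows from (\ref{fact}). For $\RE s\geqslant0$,
\[
\Big|\frac{P'(s)}{P(s)}\Big|=\Big|\sum_j\int_{p_j}^{q_j}\frac{dt}{(t+s)^2}\Big|\leqslant\frac\pi{2|s|}.
\]
Integration along circular arcs extends the estimate to the half-plane. Choose large $r_n$ at a fixed positive distance or more from $\mathbb N\cup\nu\mathbb N\cup\vk\mathbb N$. As $q_j-\alpha_{N+j}\to0$, these circles stay away from the $q_j$. On them $\sqrt{\lambda+s^2}=\pm s+o(1)$, so the quotient of sines gives $|M(\lambda+s^2)|\asymp|s|$. By (\ref{fact}), $|P(s)P(-s)|\asymp|s|^{-1}$ on $C_n$, which settles the left halves of the circles.
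\end{proof}

\begin{lemma}\label{lmK}
The inequalities $0\leqslant K\leqslant\mathrm{diag}(\E^{-2q_jl})$ hold. In particular, $w_j\leqslant2q_j$, and (\ref{D}) is valid.
\end{lemma}
\begin{proof}
Let $K_0$ be the matrix $K$ at $l=0$. For a real finitely supported sequence $y$ put $r(s):=\sum_j\sqrt{w_j}\,y_j/(q_j+s)$. Then
\[
(K_0y)_j=\sqrt{w_j}\,r(q_j),\qquad(K_0y,y)=\frac1{2\pi}\int_{\mathbb R}|r(\I\xi)|^2\,d\xi\geqslant0.
\]
The function $S$ is bounded on the circles $C_n$ and unimodular on the imaginary axis. Closing the contour to the right, we get
\[
\|K_0y\|^2=\sum_jw_jr(q_j)^2=-\frac1{2\pi}\int_{\mathbb R}S(\I\xi)r(\I\xi)^2\,d\xi\leqslant(K_0y,y).
\]
Hence $0\leqslant K_0\leqslant I$. It remains to multiply by $\mathrm{diag}(\E^{-q_jl})$ on both sides. Estimate (\ref{D}) follows from the minimax principle and $K\ne0$.
\end{proof}

The differences of the squares of the $p_i$ and $q_i$ do not depend on $\lambda$. Therefore (\ref{w}) gives
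\[
\partial_\lambda\ln(w_j/q_j)=(a+q_j^{-1})/q_j.
\]
Take $p_1$ as the parameter in place of $\lambda$, so that $\partial_{p_1}=-2p_1\partial_\lambda$. The function $p_1a$ is holomorphic near the segment of values of $p_1$ corresponding to $\overline{Z_N}$. Hence the $w_j/q_j$ are holomorphic and bounded, uniformly in $j$, in a fixed neighbourhood of this segment. It follows that Lemma~\ref{lmK} holds on $\overline{Z_N}$, and that $K$, $h_\sigma$ and $\Phi_\sigma$ (for $\xi>0$) are real analytic in $(p_1,l)$, also at $p_1=0$. The $c_j^\sigma$ and their derivatives decay exponentially in $j$, so (\ref{h}) may be differentiated termwise.

\begin{remark}\label{rm}
When $d$ varies, it is convenient to let $\alpha_j$ run over all of $\vk\mathbb N$ and to count the points of $\mathbb N\cap\nu\mathbb N$ twice among the $\beta_j$. This only inserts pairs $p_j=q_j$. They have $w_j=0$ and cancel in $\theta$, in $a$ and in the other $w_i$, so $h_\sigma$ and $\Phi_\sigma$ do not change. With this numbering the $p_j$, $q_j$ are continuous in $d$, and the series and products converge locally uniformly. Using the bound $w_j\leqslant2q_j$, we see that $\Phi_\sigma$ is jointly continuous in $(\xi,\lambda,l,d)$ inside the zones.
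\end{remark}

Let $\mathcal G$ be the class of functions $g(s)=g_\infty+\sum_jg_j/(q_j-s)$ with $\sum|g_j|<\infty$. We write
\[
[g]_\sigma(s):=\frac{\E^{sl}g(s)}{P(s)}+\sigma\frac{\E^{-sl}g(-s)}{P(-s)},\qquad E_\sigma(s):=\frac{\E^{sl}h_\sigma(s)}{P(s)},\qquad f_\sigma:=[h_\sigma]_\sigma.
\]
Note that $\Phi_\sigma$ is an argument of $E_\sigma(\I\xi)$.

\begin{lemma}\label{lmU}
For $g\in\mathcal G$ the function $[g]_\sigma$ is entire if and only if $g=g_\infty h_\sigma$. Moreover,
\begin{equation}\label{c}
c_j^\sigma=\sigma v_j^2h_\sigma(-q_j).
\end{equation}
\end{lemma}
\begin{proof}
The only possible poles of $[g]_\sigma$ are the points $\pm q_j$, and by parity it suffices to consider $q_j$. The residue there is $\E^{q_jl}\big(\sigma v_j^2g(-q_j)-g_j\big)/P(q_j)$. Put $y_j:=v_jg(-q_j)$, so that $y\in\ell_2$. If the residues vanish, then $g_j=\sigma v_jy_j$ and $y=g_\infty v+\sigma Ky$, that is, $g=g_\infty h_\sigma$. Conversely, (\ref{h}) gives $v_jh_\sigma(-q_j)=((I-\sigma K)^{-1}v)_j$, which is (\ref{c}).
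\end{proof}

Let $\partial_*:=\partial_\lambda-\frac1{2s}\partial_s$ and
\begin{equation}\label{R}
R_\sigma:=(l+a)h_\sigma(0)^2+h_\sigma(0)h_\sigma'(0).
\end{equation}

\begin{lemma}\label{lmD}
For $\lambda\in Z_N$ we have $\gamma:=-\partial_l\ln D>0$ and, with a real $b=b(\lambda)$,
\begin{gather}
h_+(s)h_-(-s)+h_+(-s)h_-(s)=2,\qquad h_\sigma(0)=D^\sigma,\label{wr}\\
\partial_lE_\sigma=sE_{-\sigma}-\sigma\gamma E_\sigma,\qquad\partial_*E_\sigma=-\frac{R_\sigma}{2s}E_{-\sigma}-bE_\sigma.\label{lax}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{c}) the left-hand side of the first identity in (\ref{wr}) has no poles. It tends to $2$ on the circles $C_n$, so it equals $2$.

Since $\partial_lK_{ij}=-v_iv_j$, we have
\begin{equation}\label{gam}
\gamma=\big((I-K)^{-1}v,v\big)+\big((I+K)^{-1}v,v\big)=\sum_j(c_j^+-c_j^-)>0.
\end{equation}
The function $g:=\partial_lh_\sigma+s(h_\sigma-h_{-\sigma})$ belongs to $\mathcal G$ and has $g_\infty=-\sigma\gamma$. Furthermore, $[g]_\sigma=\partial_lf_\sigma-sf_{-\sigma}$ is entire. Lemma~\ref{lmU} gives $g=-\sigma\gamma h_\sigma$, which is the first equation in (\ref{lax}). At $s=0$ it reads $\partial_lh_\sigma(0)=-\sigma\gamma h_\sigma(0)$. Both $h_\sigma(0)$ and $D$ tend to $1$ as $l\to+\infty$, hence $h_\sigma(0)=D^\sigma$.

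If $q$ is any of the $p_j$, $q_j$, then $\partial_*\ln(q\pm s)=\mp1/(2qs)$. Therefore
\[
\partial_*\ln P=\frac a{2s}+b,\quad b:=\frac12\sum_j(q_j^{-2}-p_j^{-2}),\qquad\partial_*\frac1{q_j-s}=-\frac1{2q_js(q_j-s)}.
\]
Consider now
\[
g:=\partial_*h_\sigma+\frac{R_\sigma h_{-\sigma}-(l+a)h_\sigma}{2s}.
\]
Its residue at zero vanishes by (\ref{R}) and $h_+(0)h_-(0)=1$. Decomposing $1/(s(q_j-s))$ into partial fractions, we see that $g\in\mathcal G$ and $g_\infty=0$. The operator $\partial_*$ commutes with $s\mapsto-s$, so $[g]_\sigma=(\partial_*+b)f_\sigma+R_\sigma f_{-\sigma}/(2s)$. This function has no poles at $\pm q_j$, so it is entire. Thus $g=0$, which is the second equation in (\ref{lax}).
\end{proof}

\begin{lemma}\label{lmF}
For $\lambda\in Z_N$ and $\xi>0$ we have $R_\sigma>0$ and
\begin{gather}
D^{-1}\leqslant|h_\sigma(\I\xi)|\leqslant D,\qquad0<\sigma\arg h_\sigma(\I\xi)\leqslant\arcsin\frac{D-1}{D+1},\label{arg}\\
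\xi l<\Phi_\sigma<\xi l+\frac\pi2,\label{br}\\
\partial_l\Phi_\sigma=\frac\xi{|h_\sigma(\I\xi)|^2},\qquad\Big(\partial_\lambda+\frac1{2\xi}\partial_\xi\Big)\Phi_\sigma=\frac{R_\sigma}{2\xi|h_\sigma(\I\xi)|^2}.\label{der}
\end{gather}
\end{lemma}
\begin{proof}
The Neumann series shows that $c_j^+>0$, so $\RE h_+\geqslant1$ for $\RE s\leqslant0$. On the imaginary axis (\ref{wr}) gives
\begin{equation}\label{re}
\RE(h_{-\sigma}/h_\sigma)=|h_\sigma|^{-2}.
\end{equation}
The quotient $h_-/h_+$ is holomorphic in the left half-plane and tends to $1$ at infinity. By the minimum principle its real part is positive there. Hence $h_-(-q_j)>0$, and $c_j^-<0$ by (\ref{c}). Consequently,
\[
h_\sigma(\I\xi)=1+(D^\sigma-1)\sum_jt_j\frac{q_j}{q_j-\I\xi},\qquad t_j\geqslant0,\quad\sum_jt_j=1.
\]
The fractions lie on the open upper semicircle with diameter $[0,1]$. So $h_\sigma(\I\xi)$ lies in the disc whose diameter joins $1$ to $D^\sigma$, and its imaginary part has the sign $\sigma$. This proves (\ref{arg}).

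To get (\ref{der}), divide (\ref{lax}) by $E_\sigma$, put $s=\I\xi$, take imaginary parts and use (\ref{re}).

Let $\vartheta:=\Phi_\sigma-\xi l$. The integrals over $C_n$ of
\[
\frac{h_\sigma(s)^2}{S(s)(s^2+\xi^2)}
\]
tend to zero, so its residues add up to zero. The poles are $\pm\I\xi$, $\pm q_j$ and $p_j$. The points $\pm\I\xi$ contribute $|h_\sigma(\I\xi)|^2\xi^{-1}\sin2\vartheta$. By (\ref{c}), the pair $\pm q_j$ contributes
\[
\frac{w_jh_\sigma(-q_j)^2(\E^{-4q_jl}-1)}{q_j^2+\xi^2}<0.
\]
The residue of $1/S$ at $p_j$ is negative by interlacing, so $p_j$ contributes a nonpositive amount. Thus $\sin2\vartheta>0$ for all $\xi>0$. Since $\vartheta$ is continuous and vanishes at $\xi=0$, we obtain (\ref{br}). Finally, $R_\sigma=h_\sigma(0)^2\partial_\xi\Phi_\sigma|_{\xi=0}\geqslant lh_\sigma(0)^2>0$.
\end{proof}

By continuity, (\ref{wr}), (\ref{gam}), the first formula in (\ref{der}) and the nonstrict form of (\ref{br}) remain valid at $\lambda=\beta_N^2$. So does (\ref{arg}), because its proof needs only $\sigma c_j^\sigma\geqslant0$ and $D>1$.

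\section{Equations for the eigenvalues}

In this section we prove Theorem~\ref{th1}. Let $\mathcal P_r$ be the space of entire functions $f$ such that, for some $C$,
\[
|f(s)|\leqslant C(1+|s|)^C\E^{l|\RE s|},\qquad\int_{\mathbb R}|f(\I\xi)|^2(1+|\xi|)^r\,d\xi<\infty.
\]
The form domain of $H_l$ consists of the $W_2^1$ functions on the strip $-d<x_2<\pi$ that vanish on its sides and whose trace on $x_2=0$ is supported in $[-l,l]$. For such a function put $U(s):=\int\E^{sx_1}\psi(x_1,0)\,dx_1$. By the trace and Paley--Wiener theorems these transforms fill $\mathcal P_1$. The transforms of functions from $C_0^\infty(-l,l)$ are dense in $\mathcal P_1$, as one sees by contracting and mollifying.

\begin{lemma}\label{lmR}
The map $\psi\mapsto U$ is a bijection of $\ker(H_l-\lambda)$ onto the set of $U\in\mathcal P_1$ such that $M(\lambda+s^2)U(s)$ has no poles on the imaginary axis and
\begin{equation}\label{weak}
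\int_{\mathbb R}M(\lambda-\xi^2)U(\I\xi)\overline{V(\I\xi)}\,d\xi=0\qquad\text{for all }V\in\mathcal P_1.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ belong to the form domain and solve $-\Delta\psi=\lambda\psi$ for $x_2\ne0$. Its Fourier transform in $x_1$ is then $U(\I\xi)e_z(x_2)$ for almost all $\xi$, where $z=\lambda-\xi^2$ and
\[
e_z:=\frac{\sin\sqrt z(\pi-x_2)}{\sin\pi\sqrt z}\quad(x_2>0),\qquad e_z:=\frac{\sin\sqrt z(d+x_2)}{\sin d\sqrt z}\quad(x_2<0).
\]
In particular, $U$ determines $\psi$. As a function of $z$, $e_z$ has the same simple poles as $M$. For $z\to-\infty$ we have $\|e_z\|^2\asymp|z|^{-1/2}$ and $\|e_z'\|^2\asymp|z|^{1/2}$ in $L_2(-d,\pi)$. Hence, for $U\in\mathcal P_1$, the product $Ue_z$ is the transform of an element of the form domain exactly when the condition on the poles holds. Finally,
\[
\int_{-d}^\pi(e_z'\overline\chi{}'-ze_z\overline\chi)\,dx_2=M(z)\overline{\chi(0)}
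\]
for $\chi\in W_2^1(-d,\pi)$ vanishing at the ends. By the Plancherel theorem, (\ref{weak}) is therefore the weak form of $H_l\psi=\lambda\psi$.
\end{proof}

\begin{lemma}
There are no eigenvalues outside the zones.
\end{lemma}
\begin{proof}
Let $\beta_N^2\leqslant\lambda\leqslant\alpha_{N+1}^2$, or let $\lambda\leqslant\alpha_1^2$ and $N=0$. Put $Q(z):=\prod_{j\leqslant N}(z-\alpha_j^2)/(z-\beta_j^2)$. All poles of $Q(\lambda+s^2)$ lie on the imaginary axis and are poles of $M(\lambda+s^2)$ of the same order. So for $U$ as in Lemma~\ref{lmR}, the function $V:=Q(\lambda+s^2)U$ belongs to $\mathcal P_1$. Then (\ref{weak}) gives $\int(M/Q)(\lambda-\xi^2)|V(\I\xi)|^2d\xi=0$. Since $M/Q>0$ on $(-\infty,\alpha_{N+1}^2)$, we get $U=0$.
\end{proof}

Now let $\lambda\in Z_N$, and let $\mathcal F$ be the space of $f\in\mathcal P_{-3}$ such that
\begin{equation}\label{orth}
\int_{\mathbb R}|P(\I\xi)|^2f(\I\xi)\overline{V(\I\xi)}\,d\xi=0\qquad\text{for all }V\in\mathcal P_1.
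\end{equation}
By Lemma~\ref{lmP} this integral is continuous in $V$. The condition on the poles in Lemma~\ref{lmR} means that $U/B$ is entire. Hence, by (\ref{fact}), the map $\psi\mapsto f:=AU/B$ is a parity preserving bijection
\begin{equation}\label{ker}
\ker(H_l-\lambda)\to\{f\in\mathcal F:f(\pm\I k_j)=0,\ j=1,\ldots,N\}.
\end{equation}

\begin{lemma}\label{lmS}
The space $\mathcal F$ is spanned by $f_+$ and $f_-$. The zeros of these functions on the imaginary axis are simple.
\end{lemma}
\begin{proof}
The function $f_\sigma$ is entire by Lemma~\ref{lmU}. By Lemma~\ref{lmP}, $\E^{-sl}(1+s)^{-1/2}f_\sigma(s)$ is bounded on the imaginary axis and on the right halves of the circles $C_n$. By the maximum principle it is bounded for $\RE s\geqslant0$. Together with parity this gives $f_\sigma\in\mathcal P_{-3}$. On the imaginary axis,
\[
|P(s)|^2f_\sigma(s)=\E^{sl}P(-s)h_\sigma(s)+\sigma\E^{-sl}P(s)h_\sigma(-s).
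\]
Let $V$ be the transform of $\chi\in C_0^\infty(-l,l)$. For $\RE s\leqslant0$ the function $P(-s)h_\sigma(s)$ is holomorphic and bounded, while $\int\E^{s(l-x_1)}\overline\chi\,dx_1=\Od(|s|^{-2})$. So the first term contributes zero to (\ref{orth}). The second does too, by the same argument in the right half-plane. Thus $f_\sigma\in\mathcal F$. These functions are nonzero, since
\begin{equation}\label{cos}
f_+(\I\xi)=2|E_+(\I\xi)|\cos\Phi_+,\qquad f_-(\I\xi)=2\I|E_-(\I\xi)|\sin\Phi_-.
\end{equation}

Suppose that $f\in\mathcal F$ and that $V:=f/\big((s-s_0)(s+\overline{s_0})\big)$ is entire for some $s_0\in\mathbb C$. Then $V\in\mathcal P_1$, and (\ref{orth}) reads $\int|Pf|^2|\I\xi-s_0|^{-2}d\xi=0$. So $f=0$. For imaginary $s_0$ this excludes multiple zeros. For $s_0=1$ it shows that an even or odd element of $\mathcal F$ is determined by its value at $1$. As $\mathcal F$ is invariant under $s\mapsto-s$, the lemma follows.
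\end{proof}

A combination $C_+f_++C_-f_-$ vanishes at $\pm\I\xi$ only if both terms do. By (\ref{cos}), for $\xi>0$ the equality $f_\sigma(\I\xi)=0$ means that
\begin{equation}\label{root}
\Phi_\sigma(\xi,\lambda,l)=\pi m/2,\qquad(-1)^{m-1}=\sigma,
\end{equation}
for an integer $m$. By (\ref{br}) we then have $m-1<2\xi l/\pi<m$. So $m\geqslant1$, and $\xi$ determines $m$ and hence $\sigma$. In view of (\ref{ker}) this proves simplicity, parity, the criterion (\ref{main}) and the estimates (\ref{two}), with $m_1\geqslant\ldots\geqslant m_N$.

To see that the $m_j$ are distinct, we show that (\ref{root}) has only one root $\xi$ for given $m$, $\lambda$, $l$. All roots lie in the open interval $\pi(m-1)/2<\xi l<\pi m/2$, and they are simple by Lemma~\ref{lmS}. The ends of this interval are never roots. Hence the number of roots does not depend on $l$. For large $l$ it is one, because $\partial_\xi\Phi_\sigma\geqslant l-a-o(1)>0$ uniformly in $\xi$.

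For $N=1$, comparison of (\ref{two}) with (\ref{old}) identifies $m_1$ with the number of the eigenvalue. Theorem~\ref{th1} is proved.

\section{Critical lengths and emerging eigenvalues}

Let $m\geqslant2$, $\sigma=(-1)^{m-1}$ and $\alpha_N^2<\lambda\leqslant\beta_N^2$. By (\ref{br}) and (\ref{der}) the equation $\Phi_\sigma(k_1,\lambda,l)=\pi m/2$ has exactly one root $l=L_m(\lambda)$, and this root is analytic in $p_1$. Since $dk_1/d\lambda=1/(2k_1)$, the same relations give
\begin{equation}\label{L}
\frac{\pi(m-1)}{2k_1}<L_m<\frac{\pi m}{2k_1},\qquad\frac{dL_m}{d\lambda}=-\frac{R_\sigma}{2k_1^2}<0,\qquad\lambda\in Z_N.
\end{equation}

\begin{proof}[Proof of Items 1 and 2 of Theorem~\ref{th2}]
Let $N=1$ and $\tau:=p_1=\sqrt{1-\lambda}$. By (\ref{L}), $L_n$ maps $Z_1$ bijectively onto $(L_n(1),+\infty)$, and by Theorem~\ref{th1} its inverse is $\lambda_n(l)$. Hence $l_n=L_n(1)$, and (\ref{ln}) follows from (\ref{arg}). Next,
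\begin{equation}\label{Lt}
\frac{dL_n}{d\tau}=\frac{\tau R_\sigma}{k^2}.
\end{equation}
As $\tau\to0$ we have $\tau a\to1$, so $\tau R_\sigma\to h_\sigma(0)^2=D_n^{2\sigma}$. The inverse function $\tau(l)$ is therefore analytic at $l_n$, with derivative $k_*^2D_n^{-2\sigma}$. This is (\ref{mu}). The ordering of the $\mu_n$ holds because $D(1,l)>1$ is strictly decreasing in $l$.
\end{proof}

When $d$ is close to $\pi$, the pole $q_1$ may be close to zero, and we treat it separately. Put $\widetilde h(s):=h_\sigma(s)-c_1^\sigma/(q_1-s)$. Relation (\ref{c}) with $j=1$ reads $c_1^\sigma=\sigma K_{11}\big(2q_1\widetilde h(-q_1)+c_1^\sigma\big)$. With $\widetilde q$ as in Theorem~\ref{th3}, this yields
\begin{equation}\label{split}
h_\sigma(s)=\widetilde h(s)+\frac{\widetilde q-q_1}{q_1-s}\,\widetilde h(-q_1).
\end{equation}

\begin{proof}[Proof of Item 3 of Theorem~\ref{th2}]
We use the numbering of Remark~\ref{rm}. The superscript $0$ marks quantities for $d=\pi$, $\lambda=1$. Consider a sequence along which $d\to\pi-0$, $0\leqslant\tau\to0$, and $l$ tends to a positive limit. Then
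\[
p_1=\tau,\qquad q_1^2=\tau^2+4\vk^2-1,\qquad p_2^2=\tau^2+\nu^2-1,\qquad\frac{4\vk^2-1}{\nu^2-1}\to\frac12.
\]
Passing to a subsequence, we assume that $\tau/p_2\to t\in[0,1]$. Put
\[
q:=\sqrt{(1+t^2)/2},\qquad u:=(1+t)/2.
\]
Then $q_1/p_2\to q$. In the product for $w_1$ the factors not containing $p_1$ or $p_2$ tend to $1$ together. Since $q^2+t=2u^2$, we get
\begin{equation}\label{w1}
\frac{w_1}{2q_1}\to\frac{(q-t)(1-q)}{(q+t)(1+q)}=\frac{q-u}{q+u}\leqslant3-2\sqrt2.
\end{equation}
The entry $K_{11}$ has the same limit, so $\widetilde q/q_1\to\kappa:=(q/u)^\sigma$.

The three numbers $p_1$, $q_1$, $p_2$ tend to zero. In $\theta(k)$ and in the $w_j$ with $j\geqslant2$, their joint contribution tends to that of the single number $p_1^0=0$. Hence these quantities converge to the corresponding ones for $d=\pi$. Also $v_1^2\leqslant2q_1\to0$. By the bound $w_j\leqslant2q_j$, the matrix $K$ converges in norm to the direct sum of the number (\ref{w1}), the matrix $K^0$ and a zero block. This limit has norm less than one. It follows that $\widetilde h\to h_\sigma^0$ uniformly for $\RE s\leqslant1$. Now (\ref{split}) gives
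\begin{gather*}
h_\sigma(\I k)\to h_\sigma^0(\I k_*^0),\qquad h_\sigma(0)\to\kappa h_\sigma^0(0),\qquad\tau h_\sigma'(0)\to\frac tq(\kappa-1)h_\sigma^0(0).
\end{gather*}
Moreover, $\tau a\to1+t-t/q$; at $\tau=0$ the products $\tau a$ and $\tau R_\sigma$ are understood by continuity.

The first of these limits shows that $\Phi_\sigma(k,\lambda,l)\to\Phi_\sigma^0(k_*^0,1,l)$ for each $l$. By strict monotonicity in $l$, we get $L_n\to l_n^0$ as $(d,\tau)\to(\pi,0)$. In particular, $l_n\to l_n^0$. We may therefore take $l=L_n$ above. By (\ref{R}), (\ref{Lt}) and (\ref{mu}),
\[
\mu_n^0\frac{dL_n}{d\tau}\to2u\kappa^2-\frac{\kappa t}q=
\begin{cases}u,&n\text{ even},\\(1-t+t^2)/u,&n\text{ odd}.\end{cases}
\]
Since $dp_2/d\tau=\tau/p_2$, the right-hand side is also the limit of $\frac d{d\tau}\mathfrak m(\tau,p_2)$, and this derivative is always at least $1/2$. The original sequence was arbitrary, so
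\[
\mu_n^0\frac{dL_n}{d\tau}=(1+o(1))\frac d{d\tau}\mathfrak m(\tau,p_2)\qquad\text{as }(d,\tau)\to(\pi,0),\ d<\pi.
\]
In particular, $dL_n/d\tau$ is bounded below by a positive constant near $(\pi,0)$. Hence $l-l_n\to0$ forces $\tau\to0$, and integration in $\tau$ gives (\ref{cross}). Taking $\tau=0$ gives the limits of $\mu_n$.
\end{proof}

\section{Asymptotics of the eigenvalues for long windows}

Item~1 of Theorem~\ref{th3} follows at once from (\ref{main}) and (\ref{arg}).

For fixed $d$ we have $q_j\geqslant\sqrt{\alpha_{j+1}^2-1}>0$. So (\ref{D}) gives $D=1+\Od(\E^{-cl})$ with some $c>0$, uniformly in $m$. On $[0,k_*]$ we have $\Theta(k)=\delta_1k+\delta_3k^3/6+\Od(k^5)$. Put $k_0:=\pi m/(2(l+\delta_1))$. By (\ref{old}), $k=\Od(k_0)$ and $k_0=\Od(1)$, while $\E^{-cl}=\Od(k_0^5)$. Item~1 thus gives
\[
k=k_0-\frac{\delta_3k^3}{6(l+\delta_1)}+\Od\Big(\frac{k_0^5}l\Big)=k_0-\frac{\delta_3k_0^3}{6(l+\delta_1)}+\Od\Big(\frac{k_0^5}l\Big).
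\]
Squaring, we obtain (\ref{long}).

In the proof of Item~3 all constants are absolute. For $l\geqslant1$ we have $K_{11}\leqslant\min\{\E^{-2q_1},w_1/(2q_1)\}$. The convergence $q_1\to0$ is possible only if $d\to\pi-0$ and $\tau\to0$. By (\ref{w1}), therefore, $K_{11}\leqslant c<1$ and $\widetilde q\asymp q_1$. Next, $v_1^2\leqslant2q_1\leqslant4$, and $q_j^2\geqslant(j+1)^2/4-1$. Hence
\[
\varrho^2:=\sum_{j\geqslant2}v_j^2\leqslant\sum_{j\geqslant2}2q_j\E^{-2q_jl}=\Od(\E^{-\sqrt5\,l}).
\]
The matrix obtained from $K$ by replacing $K_{11}$ with zero has norm $\Od(\varrho)$. So $(I-\sigma K)^{-1}$ is uniformly bounded for large $l$, and $\sum|c_j^\sigma|=\Od(1)$. Thus $h_\sigma(-q_j)=\Od(1)$ for $j\geqslant2$, and (\ref{c}) gives $\widetilde h=1+\Od(\varrho^2)$ for $\RE s\leqslant0$. By (\ref{split}),
\[
h_\sigma(\I k)=\frac{\widetilde q-\I k}{q_1-\I k}+\Od(\varrho^2).
\]
The modulus of the fraction is bounded away from zero. Taking arguments and using (\ref{main}), we arrive at (\ref{unif}). Theorem~\ref{th3} is proved.

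\section{Embedded eigenvalues}

This section contains the proof of Theorem~\ref{th4}. Let $N\geqslant2$, so that $m_1\geqslant3$. The first equation in (\ref{main}) says that $l=L_{m_1}(\lambda)$. The others become $\varphi_j(\lambda)=\pi m_j/2$, where $\varphi_j(\lambda):=\Phi_\sigma(k_j,\lambda,L_{m_1}(\lambda))$. By (\ref{der}) and (\ref{L}),
\begin{equation}\label{phi}
\varphi_j'(\lambda)=\frac{R_\sigma(\alpha_j^2-\alpha_1^2)}{2k_1^2k_j|h_\sigma(\I k_j)|^2}>0,\qquad j=2,\ldots,N.
\end{equation}
Thus $N$, $m_1$, $m_2$ determine the pair $(l,\lambda)$. Put $\zeta(\lambda):=k_2/k_1$. By (\ref{two}), every solution satisfies
\begin{equation}\label{zeta}
|m_2-\zeta(\lambda)m_1|<1.
\end{equation}

\begin{proof}[Proof of Item 1]
Uniqueness has just been shown. On $Z_2$ the function $\zeta$ increases from $0$ to $\eta$. As $\lambda\to\alpha_2^2$ we have $k_2\to0$, while $L_{m_1}$ stays in a compact subset of $(0,+\infty)$. So $\varphi_2\to0$. On the other hand, $\varphi_2>k_2L_{m_1}>\zeta\pi(m_1-1)/2$. Hence $\varphi_2$ takes the value $\pi m_2/2$ if $m_2<\eta(m_1-1)$. Nonexistence and density follow from (\ref{zeta}).
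\end{proof}

For Item~2 we need van der Corput's estimate \cite[Theorems 5.11, 5.13]{T}. Let $r\geqslant3$ be fixed, and let a smooth real function $g$ satisfy $|g^{(r)}|\asymp y$ on an interval of length $X\geqslant1$. Then the sum of $\E^{\I g(t)}$ over the integers of this interval is
\begin{equation}\label{vdc}
\Od\big(Xy^{1/(2^r-2)}+X^{1-2^{2-r}}y^{-1/(2^r-2)}\big).
\end{equation}

\begin{proof}[Proof of Item 2]
Since $m_1\geqslant m_2+2$, estimates (\ref{two}) give $(k_1-k_2)l>\pi/2$. As $k_1^2-k_2^2=\omega$, it follows that $\sqrt\omega<k_1+k_2<2\omega l/\pi$. This proves the lower bound for $l$ and shows that $X:=\sqrt\lambda=\Od(l)$.

Since $\e$ is arbitrary, it suffices to exclude a sequence of pairs in $\mathcal E$ with $X\to\infty$ and $X\geqslant l^\e$. Let $n_0$ be the denominator of $\vk$ if $\vk$ is rational, and $n_0:=1$ otherwise. For every integer $t\geqslant0$ the number $\vk(n_0t+1)$ is one of the $\alpha_j$. On the interval $X/4\leqslant\vk(n_0t+1)\leqslant X/2$ consider
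\[
g(t):=2l\sqrt{X^2-\vk^2(n_0t+1)^2}.
\]
The $m_j$ have the same parity, so (\ref{two}) gives $\sigma\sin g(t)>0$ at all integer points. Hence at these points $\sigma\sin g\geqslant\sin^2g$, that is,
\begin{equation}\label{half}
2\sigma\sin g(t)+\cos2g(t)\geqslant1.
\end{equation}
Choose the integer $r$ so that $X^{-3/2}<lX^{1-r}\leqslant X^{-1/2}$. For large $X$ we have $3\leqslant r\leqslant3+1/\e$, so we may assume that $r$ is fixed. All derivatives of $\sqrt{1-x^2}$ are negative on $(0,1)$, as its Taylor series shows. Therefore $|g^{(r)}|\asymp lX^{1-r}$. Since $\frac32(2^r-2)^{-1}<2^{2-r}$, estimate (\ref{vdc}) shows that the sums of $\E^{\I g}$ and $\E^{2\I g}$ are $o(X)$. This contradicts (\ref{half}), because the number of terms is of order $X$.
\end{proof}

\begin{proof}[Proof of Item 3]
In the second zone, (\ref{two}) and $\eta<1$ give
\[
\sqrt\omega\,l=\sqrt{(k_1l)^2-(k_2l)^2}=\frac\pi2\sqrt{m_1^2-m_2^2}+\Od(1).
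\]
By Item~1 the contribution of this zone is, up to $\Od(T)$, the number of integer points with $m_1\equiv m_2\pmod2$ in the sector
\[
0<m_2<\eta m_1,\qquad m_1^2-m_2^2\leqslant4\omega T^2/\pi^2.
\]
The sector has area $2\omega\pi^{-2}T^2\artanh\eta$, and the lattice has density $1/2$. This gives the leading term.

Let $N\geqslant3$. By Item~2, only zones with $N=\Od(T^{\e/3})$ contribute. So it suffices to show that each of them contributes $\Od(N^2T^{5/3})$. By (\ref{two}), $m_2<m_1=\Od(Nl)$. The pairs with $l\leqslant T^{5/6}$ therefore obey this bound.

For the other pairs we fix $m_1=\Od(NT)$. The condition $T^{5/6}<L_{m_1}(\lambda)\leqslant T$ selects an interval of $\lambda$. In the zones under consideration,
\begin{equation}\label{slopes}
0<\zeta'=\frac\omega{2k_1^3k_2}\leqslant C,\qquad\Big(\frac{k_3}{k_2}\Big)'=\frac{\alpha_3^2-\alpha_2^2}{2k_2^3k_3}\geqslant\frac c{N^4}.
\end{equation}
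By (\ref{zeta}), the part of the interval where $\beta_N^2-\lambda\leqslant1/T$ contains $\Od(1+m_1/T)=\Od(N)$ solutions. On the remaining part $q_jl\geqslant\max\{T^{1/3},(j-1)l/2\}$. There (\ref{D}), (\ref{arg}) and (\ref{phi}) give
\begin{equation}\label{ratio}
\frac{\varphi_2'}{\varphi_3'}=\frac\omega{\alpha_3^2-\alpha_1^2}\,\frac{k_3}{k_2}+\Od(\E^{-T^{1/3}}).
\end{equation}

List the solutions in this part in increasing order of $\lambda$, and consider the increments of $(m_2,m_3)$ between consecutive ones. They are vectors with positive even entries. By Cauchy's mean value theorem, the ratio of the entries is a value of (\ref{ratio}) at an intermediate point. Take two increments whose numbers differ by at least three. Between them $m_2$ grows by at least four. By (\ref{zeta}) and (\ref{slopes}), the corresponding values of $k_3/k_2$ differ by at least $c/(m_1N^4)$. For large $T$ this dominates the error in (\ref{ratio}), so the two increments are distinct.

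Thus each vector occurs as an increment at most three times. The sum of all entries of all increments is at most $2m_1$. On the other hand, the entries of $n$ distinct vectors of $\mathbb N^2$ add up to at least $cn^{3/2}$. Hence there are $\Od(m_1^{2/3})$ increments. Summing $\Od(N+m_1^{2/3})$ over $m_1=\Od(NT)$, we get $\Od(N^2T^{5/3})$, as required.
\end{proof}

\begin{proof}[Proof of Item 4]
We use $\vk\in(1/2,1)$ as the parameter in place of $d$. The ratio $\beta_3/\vk$ is piecewise of the form $i/\vk$ or $i/(1-\vk)$ with $i\in\mathbb N$. So every interval contains a segment $J=[\vk',\vk'']$ that avoids $2/3$ and at whose ends this ratio takes different values. It suffices to find a suitable $\vk\in J$. On $J$ we have $\alpha_j=j\vk$ for $j\leqslant3$. For $\lambda=\vk^2\Lambda\in Z_3$ put
\[
\mathbf a:=\big(\sqrt{\Lambda-j^2}\big)_{j=1}^3,\quad\mathbf b:=\frac{d\mathbf a}{d\Lambda},\quad\boldsymbol\theta:=\big(\theta(k_j)\big)_{j=1}^3,\quad G(\Lambda,\vk):=\det(\mathbf a,\mathbf b,\boldsymbol\theta).
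\]
The function $G$ is analytic in $\Lambda\in(9,\beta_3^2/\vk^2)$. Near the right end, $\theta(k_j)$ is an analytic function of $\lambda$ plus
\[
-\arctan(p_1/k_j)=-p_1/k_j+p_1^3/(3k_j^3)-\ldots
\]
The vector $(k_j^{-1})$ is parallel to $\mathbf b$, while $\mathbf a$, $\mathbf b$, $(k_j^{-3})$ are linearly independent by the Vandermonde formula. So $G$ has a branch point at the right end. These ends are different for $\vk'$ and $\vk''$, hence $G(\cdot,\vk')-G(\cdot,\vk'')$ has only isolated zeros. The entries of $\mathbf a$ are rationally independent for all but countably many $\Lambda$. We fix such a value $\Lambda_0$ with $G(\Lambda_0,\vk')\ne G(\Lambda_0,\vk'')$, so close to $9$ that $\vk^2\Lambda_0\in Z_3$ for all $\vk\in J$. From now on $\mathbf a$, $\mathbf b$, $\boldsymbol\theta$ are taken at $\Lambda_0$.

Choose $\mathbf t\in\mathbb R^3$ with $\det(\mathbf a,\mathbf b,\mathbf t)$ strictly between these two values of $G$. By Kronecker's theorem there are numbers $\ell\to+\infty$ and vectors $\mathbf n\in\mathbb Z^3$ with $\ell\mathbf a+\mathbf t-\pi\mathbf n\to0$. Put $l=(\ell+x)/\vk$ and $\lambda=\vk^2(\Lambda_0+y/\ell)$. By (\ref{D}) and (\ref{arg}),
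\[
\big(\Phi_-(k_j,\lambda,l)\big)_{j=1}^3-\pi\mathbf n=x\mathbf a+y\mathbf b+\boldsymbol\theta-\mathbf t+o(1)
\]
uniformly on the box $|x|,|y|\leqslant C$, $\vk\in J$. The left-hand side is continuous in $(x,y,\vk)$ by Remark~\ref{rm}. Fix a large $C$ and then a large $\ell$. Each of the three coordinates of this map in the basis $\mathbf a$, $\mathbf b$, $\mathbf a\times\mathbf b$ then has opposite signs on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem the map has a zero. This zero solves (\ref{main}) with $N=3$ and $m_j=2n_j$, and Theorem~\ref{th4} is proved.
\end{proof}

\end{document}
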